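\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A Short Proof of Denson's Multiplier Theorem]
{A Short Proof of Denson's Multiplier Theorem For Spherical Harmonic Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denson characterized the compactly supported multipliers whose dilates act
uniformly boundedly on spherical harmonic expansions in $L^p(S^d)$, for
$1<p<2(d-1)/(d+1)$. His theorem also covers elliptic operators with curved
cospheres and spectrum in an arithmetic progression. We give a short proof in
the same generality and the same range, starting from the half-wave parametrix.
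The main observation is that a level set of a wave with bounded initial data
automatically has bounded density. The proof needs no density decomposition and
no Finsler geometry, and it assumes no local smoothing estimate. It also gives
the same characterization for functions of $\sqrt{-\Delta}$ on spheres and Zoll
manifolds.
\end{abstract}
\maketitle

\section{Introduction}

Every $f\in L^2(S^d)$ is an orthogonal sum $\sum_k f_k$, with $f_k$ a spherical
harmonic of degree $k$. A bounded operator commutes with rotations exactly when
it acts by a scalar in each degree. A bounded function $m$ on $[0,\infty)$
therefore produces a family of such operators,
\begin{equation}
  T_Rf=\sum\nolimits_{k\ge0}m(k/R)f_k,\qquad R>0.
\end{equation}
For a range of $p$, Denson \cite{Denson} determined which compactly supported
$m$ make this family bounded on $L^p(S^d)$, and he solved the same problem for a
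class of operators on compact manifolds. Our purpose is to give a short proof of
his result.

\subsection{Statement of Main Results}
A bounded measurable function is \emph{regulated} if its value at each point is
the limit of its averages over shrinking intervals centered there. Write
$\jb t=(1+|t|^2)^{1/2}$ and $\alpha(p)=(d-1)(1/p-1/2)$, and put
\begin{equation}
  \widehat m(t)=\int_0^\infty m(\lambda)\cos(2\pi\lambda t)\,d\lambda,\qquad
  C_p(m)=\big\|\jb t^{\alpha(p)}\,\widehat m(t)\big\|_{L^p(0,\infty)}.
\end{equation}

\begin{theorem}[Denson]\label{sphere}
Let $1<p<2(d-1)/(d+1)$, and let $m$ be bounded, regulated, and supported in a
compact interval $\Lambda\subset(0,\infty)$. Then
\[
  \sup\nolimits_{R>0}\|T_R\|_{L^p(S^d)\to L^p(S^d)}\sim C_p(m),
\]
where the constants depend only on $d$, $p$ and $\Lambda$.
\end{theorem}

In the general result, $M$ is a closed $d$-dimensional manifold with a smooth
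positive density. The operator $P$ on $M$ is a classical pseudodifferential
operator of order one, self-adjoint and elliptic, whose principal symbol
$H(x,\xi)$ is positive for $\xi\ne0$. Functions supported in $(0,\infty)$ are
extended by zero to $\RR$.

\begin{theorem}[Denson]\label{main}
Assume that
\begin{enumerate}
\item every cosphere $\{\xi\in T_x^*M:H(x,\xi)=1\}$ has nowhere vanishing
Gaussian curvature;
\item some arithmetic progression contains the spectrum of $P$.
\end{enumerate}
Then, for $p$ and $m$ as in Theorem \ref{sphere},
\begin{equation}\label{equiv}
  \sup\nolimits_{R>0}\|m(P/R)\|_{L^p(M)\to L^p(M)}\sim C_p(m),
\end{equation}
where the constants depend only on $M$, $P$, $p$ and $\Lambda$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{sphere}]
With $\sigma=(d-1)/2$, the operator $P=(\sigma^2-\Delta)^{1/2}-\sigma$
multiplies harmonics of degree $k$ by $k$, and its cospheres are round. Apply
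Theorem \ref{main}.
\end{proof}

\subsection{An Application to the Laplace--Beltrami Operator}
Hypothesis (2) excludes $\sqrt{-\Delta}$ on $S^d$, and the corresponding
characterization for that operator is left open in \cite[\S1.4]{Denson}. Our
proof gives it with little extra work.

\begin{theorem}\label{zoll}
Theorem \ref{main} remains true if, in place of \textup{(2)}, the spectrum of
$P-V$ lies in an arithmetic progression for some self-adjoint pseudodifferential
operator $V$ of order $-1$ that commutes with $P$.
\end{theorem}

For $P=\sqrt{-\Delta}$ on $S^d$ one can take $V=P-(\sigma^2-\Delta)^{1/2}$. A
suitable $V$ also exists for $\sqrt{-\Delta}$ on every Zoll manifold; see
\cite{CdV} or \cite[\S29.2]{Hormander}.

\subsection{Related Results}
Sufficient conditions for multipliers on the sphere were found by Strichartz
\cite{Strichartz} and by Bonami and Clerc \cite{BC}. Kim \cite{KimSpectral}
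proved endpoint bounds on compact manifolds in terms of Besov spaces. The
condition $C_p(m)<\infty$ comes from the Euclidean theory. Garrig\'os and Seeger
\cite{GS} showed that it characterizes radial multipliers acting on radial
functions. Heo, Nazarov and Seeger \cite{HNS} treated arbitrary functions for
$1<p<2(d-1)/(d+1)$, by decomposing a discrete set of centers and radii according
to its density. Lee and Seeger \cite{LS} carried this method over to Fourier
integral operators and obtained an endpoint local smoothing theorem, and Kim
\cite{Kim} adapted it to quasiradial multipliers.

The proof in \cite{Denson} has two regimes. For small times it derives
quasi-orthogonality estimates from Finsler geometry and then performs a density
decomposition. For the remaining times it uses periodicity and quotes the
theorem of \cite{LS}, which rests on a further density decomposition. Here one
estimate, Proposition \ref{smoothing}, covers both regimes, and we prove it in
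full.

Several of our ideas are borrowed. The reduction by periodicity and H\"older's
inequality is Denson's argument for large times, applied to all times.
Proposition \ref{smoothing} is, in dual form, a version on manifolds of the main
inequality of \cite{HNS} and of \cite[Proposition 2.1]{Kim}; its large-time part
is contained in \cite{LS}. Our notion of density comes from \cite{HNS}, as does
the balance between energy and dispersion in Lemma \ref{Ltwo}. The sectors and
exceptional sets of Section \ref{kernels} are those of Seeger, Sogge and Stein
\cite{SSS}. Estimating a level set by a $TT^*$ argument is the large values
method of Hal\'asz and Montgomery \cite{Montgomery}. The lower bound follows
Mitjagin's scaling argument \cite{Mitjagin} and the comparison of kernel norms
in \cite{GS,LSradial}. To our knowledge the new steps are Lemma \ref{level},
which makes the density decomposition unnecessary, and the treatment of all
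pairs of time scales by one geometric series in Lemma \ref{Ltwo}.

\subsection{Summary of Proof}
Section \ref{setup} proves the lower bound in \eqref{equiv} and reduces the
upper bound to a weighted space-time estimate in $L^{p'}$. Section \ref{kernels}
records the size and localization of the wave kernel.

The main argument is in Section \ref{density}. Rescale so that the wavelength is
one, take $|g|\le1$, and let $Ag(x,t)$ be the wave with initial data $g$,
divided by $t^{(d-1)/2}$. Let $E=\{|Ag|>\lambda\}$, and let $D$ be essentially
the best constant such that $|E\cap Q|\le Dr$ for space-time boxes $Q$ of size
$r$. There are two steps.
\begin{itemize}
\item[(A)] A $TT^*$ argument gives
$\lambda^2\int_Et^{d-1}\,dx\,dt\lesssim D^{2/(d-1)}\|g\|_2^2$.
\item[(B)] On a box of size $r$ at time $T$, the wave depends essentially on the
values of $g$ in a set of measure $T^{d-1}r$. Applying (A) to $E\cap Q$ and this
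part of $g$ gives $D\lesssim\lambda^{-2}D^{2/(d-1)}$.
\end{itemize}
As $d>3$, step (B) bounds $D$ by a power of $\lambda$. Step (A) then becomes a
restricted weak type estimate, and interpolation finishes the proof.

The only tools we quote for Theorem \ref{main} are stationary phase,
interpolation, and the textbook representation of $e^{itP}$ stated in the
appendix.

\section{Preliminary Setup}\label{setup}

Hypothesis (1) is in force throughout. Hypothesis (2) is used once, at the end
of this section. We write
\begin{equation}
  \sigma=\frac{d-1}2,\qquad q=\frac p{p-1},\qquad
  q_0=\frac{2\sigma}{\sigma-1},\qquad
  \alpha=\alpha(p)=\sigma-\frac{2\sigma}q.
\end{equation}
The assumption on $p$ says that $d\ge4$ and $q_0<q<\infty$. In particular
$\sigma>1$ and $\alpha>1$.

Fix any Riemannian metric on $M$. For $R\ge1$, let $X$ be $M$ with distances and
local coordinates multiplied by $R$, and with the measure multiplied by $R^d$.
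This does not change the norm of an operator on $L^p$. Balls, norms and kernels
refer to $X$, and no implicit constant depends on $R$. For
$\chi\in C_c^\infty(0,\infty)$ let
\begin{equation}
  U(t)=\chi(P/R)\,e^{itP/R},
\end{equation}
and denote its kernel by $K^\chi_t(x,y)$. The operators $U(t)$ are uniformly
bounded on $L^2$. We use the following form of the parametrix, which is derived
from the usual one in the appendix.

\begin{lemma}\label{parametrix}
Fix $\Pi\ge1$. For $|t|\le\Pi R$, the kernel $K_t^\chi(x,y)$ is, up to an error
$O_N(R^{-N})$ for every $N$, a sum of $O(1)$ terms
\begin{equation}\label{term}
  \int_{\RR^d} e^{i[\phi(t,x,\xi)-y\cdot\xi]}\,b(t,x,y,\xi)\,d\xi,\qquad
  \phi=x\cdot\xi+t\,h(t/R,x/R,\xi).
\end{equation}
Each term is written in one chart for $x$ and one for $y$, and vanishes outside
fixed compact subsets of their domains in $M$. Moreover:
\begin{itemize}
\item[(i)] The amplitude is supported in a fixed annulus $|\xi|\sim1$, and
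$|\partial_\xi^\gamma b|\lesssim_\gamma1$. The function $h$ is real, smooth on
$\RR\times\RR^d\times(\RR^d\setminus0)$, homogeneous of degree one in $\xi$, and
independent of $R$ and $\chi$.
\item[(ii)] For some $\varepsilon>0$ independent of $R$ and $\chi$, each term
either vanishes for $|t|\le\varepsilon R$, or uses the same chart for $x$ and
$y$ and has $h(0,\cdot,\cdot)=H$ over its compact set.
\item[(iii)] In a chart centered at $x_0\in M$ in which the density is Lebesgue
measure,
\[
  \lim_{R\to\infty}K_0^\chi(v,0)
  =(2\pi)^{-d}\int e^{iv\cdot\xi}\chi(H(x_0,\xi))\,d\xi
  \qquad\text{for each }v\in\RR^d.
\]
\end{itemize}
\end{lemma}

For the rest of this section, $\chi=1$ on a neighborhood of $\Lambda$. We take
the lower bound first.

\begin{lemma}\label{lower}
Let $\mathcal N(m)=\sup_R\|m(P/R)\|_{L^p\to L^p}$. Then
$C_p(m)\lesssim\mathcal N(m)$.
\end{lemma}

\begin{proof}
Let $m_\delta(\lambda)=\int m(s\lambda)\varphi_\delta(s)\,ds$, where
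$\varphi_\delta$ is a smooth probability density supported in
$[1-\delta,1+\delta]$. Then $m_\delta$ is smooth,
$\mathcal N(m_\delta)\le\mathcal N(m)$, and $\widehat{m_\delta}\to\widehat m$
pointwise as $\delta\to0$. By Fatou's lemma we may assume that $m$ is smooth.

Fix $x_0\in M$, and let $k$ be the inverse Fourier transform of
$m(H(x_0,\cdot))$. At $t=0$ each term \eqref{term} is $O(\jb{x-y}^{-N})$, so
$\|K_0^\chi(\cdot,x_0)\|_p\lesssim1$. The operator $m(P/R)$ maps this function
to $K_0^m(\cdot,x_0)$. Lemma \ref{parametrix}(iii) and Fatou's lemma give
\begin{equation}\label{kbound}
  \|k\|_{L^p(\RR^d)}\lesssim\mathcal N(m).
\end{equation}

Let $d\omega$ be normalized surface measure on $\Sigma=\{H(x_0,\cdot)=1\}$. For
$\omega\in\Sigma$ and $\lambda>0$ we have
$\int k(v)e^{-i\lambda v\cdot\omega}\,dv=m(\lambda)$. Hence
\[
  \int m(\lambda)e^{it\lambda}\,d\lambda=\int k(v)G_t(v)\,dv,\qquad
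  G_t(v)=\int\chi(\lambda)e^{it\lambda}
  \int_\Sigma e^{-i\lambda v\cdot\omega}\,d\omega\,d\lambda.
\]
By (1), $\Sigma$ is strictly convex. Stationary phase
\cite[Theorem 1.2.1]{Sogge} gives
$\int_\Sigma e^{-iv\cdot\omega}d\omega=\sum_\pm c_\pm(v)e^{-i\rho_\pm(v)}$ for
$|v|\ge1$. Here $c_\pm$ are symbols of order $-\sigma$, and $\rho_+(v)$ and
$\rho_-(v)$ are the maximum and minimum of $v\cdot\omega$ on $\Sigma$. Integrate
by parts in $\lambda$, using this formula when $|v|$ is large and the definition
of $G_t$ otherwise. Since $|\rho_\pm(v)|\sim|v|$, we get
\[
  |G_t(v)|\lesssim_N\jb v^{-\sigma}\sum\nolimits_\pm\jb{t-\rho_\pm(v)}^{-N}
  \lesssim\jb t^{-\sigma}W(t,v),
\]
where $W=\sum_\pm\jb{t-\rho_\pm(v)}^{-d-1}$. Now $\int W\,dt\lesssim1$, and
$\int W\,dv\lesssim\jb t^{2\sigma}$ by polar coordinates. H\"older's inequality
therefore yields
\[
  \jb t^{\alpha p}\Big|\int m(\lambda)e^{it\lambda}\,d\lambda\Big|^p
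  \lesssim\int W(t,v)|k(v)|^p\,dv.
\]
Integrating over $t\in\RR$ and passing to the even part in $t$ gives
$C_p(m)\lesssim\|k\|_{L^p(\RR^d)}$. Now use \eqref{kbound}.
\end{proof}

The upper bound follows from the next estimate, which is proved in Section
\ref{density}.

\begin{prop}\label{smoothing}
Fix $\Pi\ge1$ and $q_0<q<\infty$. For all $R\ge1$,
\begin{equation}
  \int_{|t|\le\Pi R}\jb t^{-\alpha q}\,\|U(t)g\|_q^q\,dt\lesssim\|g\|_q^q.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Lemma \ref{lower}, we assume $C_p(m)<\infty$ and prove the upper
bound. Since $C_p(\overline m)=C_p(m)$, duality allows us to work on $L^q$.
H\"older's inequality gives $\|\widehat m\|_{L^1}\lesssim C_p(m)$. As $m$ is
regulated, Fourier inversion for its even extension holds at every point:
\begin{equation}\label{inversion}
  m(\lambda)=\frac1\pi\int_\RR\widehat m(t/2\pi)\,\chi(\lambda)e^{it\lambda}\,dt.
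\end{equation}
In particular $\sup|m|\lesssim C_p(m)$. This settles $R\le1$, where only a fixed
finite set of smooth eigenfunctions is involved.

For $R\ge1$, substitute $P/R$ for $\lambda$ in \eqref{inversion} and apply
H\"older's inequality in $t$:
\begin{equation}\label{holder}
  \|m(P/R)g\|_q\lesssim
  C_p(m)\Big(\int_\RR\jb t^{-\alpha q}\,\|U(t)g\|_q^q\,dt\Big)^{1/q}.
\end{equation}
By (2), $e^{i\Pi P}$ is a unimodular scalar for some $\Pi\ge1$, so that
$\|U(t)g\|_q$ has period $\Pi R$. Because $\alpha q>1$,
\begin{equation}\label{fold}
  \sum\nolimits_{n\in\ZZ}\jb{t+n\Pi R}^{-\alpha q}\lesssim\jb t^{-\alpha q}
  \qquad\text{for }|t|\le\Pi R/2.
\end{equation}
Proposition \ref{smoothing} now bounds the integral in \eqref{holder} by a
multiple of $\|g\|_q^q$.
\end{proof}

\section{Kernel Estimates For the Half-Wave Equation}\label{kernels}

The following three bounds are all that we need from the parametrix. Curvature
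enters only in the first. The other two hold on the whole interval
$|t|\le\Pi R$, including at conjugate points.

\begin{prop}\label{kernel}
Fix $\Pi\ge1$. There is $\varepsilon>0$ such that for each
$\chi\in C_c^\infty(0,\infty)$ the kernel $K_t=K_t^\chi$ has the following
properties.
\begin{itemize}
\item[(a)] If $|t|\le\varepsilon R$, then $|K_t(x,y)|\lesssim\jb t^{-\sigma}$.
\item[(b)] If $|t|\le\Pi R$, then $\int_X|K_t(x,y)|\,dy\lesssim\jb t^{\sigma}$.
\item[(c)] Let $1\le r\le T\le\Pi R$, let $B$ be a ball of radius $r$, and let
$J\subset[-T,T]$ be an interval of length at most $r$. Then there is a union
$\Omega$ of $O((T/r)^{2\sigma})$ balls of radius $r$ such that
\[
  \int_{X\setminus\Omega}|K_t(x,y)|\,dy\lesssim T^\sigma r^{-d}
  \qquad\text{for all }(x,t)\in B\times J.
\]
\end{itemize}
\end{prop}

\begin{proof}
The error in Lemma \ref{parametrix} is harmless, since $|X|\sim R^d$ and
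$r,|t|\lesssim R$. So we consider one term \eqref{term}. On its support, distance
and measure are comparable to their Euclidean versions in the charts.

(a) By (1) and homogeneity, $\partial_\xi^2H$ has rank $d-1$. On the annulus,
$h(t/R,x/R,\cdot)$ is within $O(\varepsilon)$ of $H(x/R,\cdot)$ in $C^2$. Take
$\varepsilon$ small and split $b$ into $O(1)$ pieces with small supports in
$\xi$. On each piece, after a rotation, the Hessian of $h$ in $d-1$ of the
variables is uniformly nondegenerate. The phase is $th$ plus a linear function
of $\xi$, so stationary phase in these variables gives $O(\jb t^{-\sigma})$.

(c) The formula for $\phi$ shows that for $|t|,|x|\lesssim R$ and $|\xi|\sim1$,
\begin{equation}\label{phase}
  |\partial_\xi^\gamma\nabla_{t,x}\phi|\lesssim1\quad\text{for all }\gamma,
  \qquad
  |\partial_\xi^\gamma\phi|\lesssim|t|\quad\text{for }|\gamma|\ge2.
\end{equation}
Fix $(x_0,t_0)\in B\times J$ with $x_0$ in the compact set that carries the term;
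if there is no such point, there is nothing to prove. Put $\theta=(r/T)^{1/2}$.
Use a smooth homogeneous partition of unity to split $b$ into
$O(\theta^{-2\sigma})$ pieces, each supported in a cone of aperture $\theta/10$.

Consider one piece, and rotate so that its cone has axis $e_1$. With
$y_*=\nabla_\xi\phi(t_0,x_0,e_1)$, change variables by
\[
  \xi=(\eta_1,\theta\eta'),\qquad w=\big((y-y_*)_1,\ \theta(y-y_*)'\big),
  \qquad dw=\theta^{d-1}dy.
\]
The piece becomes $\theta^{d-1}\mathcal I$, where
$\mathcal I=\int e^{i[\Psi(\eta)-w\cdot\eta]}\,\tilde b\,d\eta$. The amplitude
$\tilde b$ has bounded $\eta$-derivatives and is supported in a fixed compact
subset of $\{\eta_1>0\}$, and
\[
  \Psi(\eta)=\big[\phi(t,x,\xi)-\phi(t_0,x_0,\xi)\big]
  +\big[\phi(t_0,x_0,\xi)-y_*\cdot\xi\big].
\]
All derivatives of $\Psi$ are $O(r)$. For the first bracket this follows at once
from \eqref{phase}. The second bracket equals $\eta_1\Phi(\theta\eta'/\eta_1)$,
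where $\Phi(u)=\phi(t_0,x_0,(1,u))-y_*\cdot(1,u)$. We have $\Phi(0)=0$ by Euler's
identity and $\nabla\Phi(0)=0$ by the choice of $y_*$, and the higher derivatives
of $\Phi$ are $O(T)$. Thus $\Phi(\theta\,\cdot)$ and its derivatives are
$O(T\theta^2)=O(r)$ on bounded sets.

Integration by parts now gives $|\mathcal I|\lesssim|w|^{-2d}$ for $|w|\ge Cr$,
if $C$ is large. Outside the ellipsoid $\{y:|w|\le Cr\}$, the piece therefore has
$L^1(dy)$ norm $O(r^{-d})$. This ellipsoid does not depend on $(x,t)$, and it is
covered by $O(\theta^{-2\sigma})$ balls of radius $r$. Let $\Omega$ be the union
of these balls over all pieces. Their number is
$O(\theta^{-4\sigma})=O((T/r)^{2\sigma})$, and the integral outside $\Omega$ is
$O(\theta^{-2\sigma}r^{-d})=O(T^\sigma r^{-d})$.

(b) Run the same argument with $r=1$ and $T=\max(1,|t|)$. Since also
$|\mathcal I|\lesssim1$, each of the $O(T^\sigma)$ pieces has $L^1(dy)$ norm
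$O(1)$.
\end{proof}

\section{Analysis of Level Sets via Density Methods}\label{density}

Fix a closed interval $I\subset[1,\Pi R]$ of length at most $\varepsilon R$. On
$X\times I$ define
\begin{equation}
  Ag(x,t)=t^{-\sigma}U(t)g(x),\qquad d\mu=t^{2\sigma}\,dx\,dt.
\end{equation}
By Proposition \ref{kernel}(b), $A$ is bounded on $L^\infty$.

A \emph{box of size} $r\ge1$ is a set $Q=B\times J$, where $B$ is a ball of
radius $r$ and $J\subset[r,\infty)$ is a closed interval of length at most $r$.
The \emph{density} of a measurable set $E\subset X\times I$ is
\begin{equation}
  D(E)=1+\sup\big\{r^{-1}|E\cap Q|:\ r\ge1,\ Q\text{ a box of size }r\big\},
\end{equation}
where $|\cdot|$ is the measure $dx\,dt$. It is finite because $X\times I$ has
finite measure.

\subsection{$L^2$ Estimates on Sets of Given Density}

\begin{lemma}\label{Ltwo}
For every measurable $E\subset X\times I$ and every $g\in L^2(X)$,
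\begin{equation}
  \Big(\int_E|Ag|\,d\mu\Big)^2\lesssim D(E)^{1/\sigma}\,\mu(E)\,\|g\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Put $L=D(E)^{1/\sigma}\ge1$. We can write
$\int_E|Ag|\,d\mu=\int\langle U(t)g,F_t\rangle\,dt$ with
$|F_t(x)|=t^\sigma\one_E(x,t)$, and then $\int\|F_t\|_2^2\,dt=\mu(E)$. It is
enough to show that
\begin{equation}\label{TT}
  \Big\|\int U(t)^*F_t\,dt\Big\|_2^2
  =\iint\langle U(t)U(s)^*F_s,F_t\rangle\,ds\,dt\lesssim L\mu(E).
\end{equation}
The part of $F$ with $t\le L$ satisfies \eqref{TT} by the $L^2$ bound for $U(t)$
and Cauchy--Schwarz, so we may assume $F_t=0$ for $t\le L$. For the same reasons,
the pairs with $|t-s|\le L$ contribute $O(L\mu(E))$.

The kernel of $U(t)U(s)^*$ is $\widetilde K_{t-s}$, where
$\widetilde K=K^{|\chi|^2}$. By symmetry in $s$ and $t$, the remaining pairs
contribute at most $2\int_EZ\,d\mu$, where
\begin{equation}\label{Z}
  Z(x,t)=\int_{L\le s\le t-L}\int_X
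  (s/t)^\sigma\,|\widetilde K_{t-s}(x,y)|\,\one_E(y,s)\,dy\,ds.
\end{equation}
We show that $Z\lesssim L$ on $X\times I$.

Divide the range of $s$ according to the distance from $s$ to $\{0,t\}$. For each
$r=2^jL\le t/2$ with $j\ge0$, the condition $r\le\min(s,t-s)\le2r$ defines two
intervals, one on each side of $t/2$. Let $J$ be either of them. It lies in
$[r,\infty)$ and has length at most $r$. With $T=\max_{s\in J}(t-s)\ge r$, we have
\[
  t-s\ge T/2\quad\text{and}\quad s/t\le2r/T\qquad\text{for }s\in J.
\]
The first inequality holds because $T\le t-s+r\le2(t-s)$. The second holds
because $s$ and $T$ are both at most $t$, and one of them is at most $2r$.

Let $\Omega$ be given by Proposition \ref{kernel}(c) for the ball $B(x,r)$ and the
interval $t-J$. Then $\Omega\times J$ is a union of $O((T/r)^{2\sigma})$ boxes of
size $r$, each meeting $E$ in measure at most $L^\sigma r$. On
$E\cap(\Omega\times J)$ we use Proposition \ref{kernel}(a), which applies since
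$s,t\in I$. Outside $\Omega$ we use (c). The contribution of $J$ to \eqref{Z} is
thus
\[
  \lesssim(r/T)^\sigma\Big[T^{-\sigma}\,(T/r)^{2\sigma}L^\sigma r
  +r\,T^\sigma r^{-d}\Big]
  =L^\sigma r^{1-\sigma}+r^{-\sigma}.
\]
Since $\sigma>1$, the sum over $r=2^jL$ is $O(L)$.
\end{proof}

\subsection{$L^q$ Estimates via the Density of Level Sets}
We now apply Lemma \ref{Ltwo} twice to a level set: locally to bound its density,
and then globally to bound its measure.

\begin{lemma}\label{level}
Let $|g|\le1$ and $\lambda>0$, and let
$E=\{(x,t)\in X\times I:|Ag(x,t)|>\lambda\}$. Then
\begin{equation}
  \mu(E)\lesssim\lambda^{-q_0}\|g\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\lambda\lesssim1$, since otherwise $E$ is empty. Put $D=D(E)$. Let
$Q=B\times J$ be a box of size $r$ such that $E'=E\cap Q$ has positive measure.
We may replace $J$ by $J\cap I$. Let $T=\max J$, so that $T\ge r$ and $t\sim T$
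on $J$. Proposition \ref{kernel}(c) gives a set $\Omega$ with
\[
  \|g\one_\Omega\|_2^2\le|\Omega|\lesssim T^{2\sigma}r,\qquad
  |A(g\one_{X\setminus\Omega})|\lesssim r^{-d}\quad\text{on }Q.
\]
Apply Lemma \ref{Ltwo} to $E'$ and $g\one_\Omega$. Since $D(E')\le D$ and
$\mu(Q)\lesssim T^{2\sigma}r^{d+1}$,
\[
  \lambda^2\mu(E')\le\frac1{\mu(E')}\Big(\int_{E'}|Ag|\,d\mu\Big)^2
  \lesssim D^{1/\sigma}T^{2\sigma}r+r^{-2d}\mu(Q)
  \lesssim D^{1/\sigma}T^{2\sigma}r.
\]
But $\mu(E')\sim T^{2\sigma}|E\cap Q|$, so
$r^{-1}|E\cap Q|\lesssim\lambda^{-2}D^{1/\sigma}$. Taking the supremum over boxes,
and recalling that $\lambda\lesssim1$, we obtain
\begin{equation}
  D\lesssim\lambda^{-2}D^{1/\sigma}.
\end{equation}
As $D$ is finite and $\sigma>1$, this means that
$D^{1/\sigma}\lesssim\lambda^{-2/(\sigma-1)}=\lambda^{2-q_0}$. Lemma \ref{Ltwo},
applied to $E$ and $g$, now gives
$\lambda^2\mu(E)\lesssim\lambda^{2-q_0}\|g\|_2^2$.
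\end{proof}

\begin{proof}[Proof of Proposition \ref{smoothing}]
Taking $g$ to be an indicator function in Lemma \ref{level} shows that $A$ is of
restricted weak type $(q_0,q_0)$ from $X$ to $(X\times I,\mu)$. It is also bounded
on $L^\infty$. By the Marcinkiewicz theorem for restricted weak type
\cite[Chapter V, \S3]{SW}, it is bounded on $L^q$ for $q_0<q<\infty$. Since
$2\sigma-\sigma q=-\alpha q$, this says that
\[
  \int_It^{-\alpha q}\,\|U(t)g\|_q^q\,dt=\int|Ag|^q\,d\mu\lesssim\|g\|_q^q.
\]
The interval $[1,\Pi R]$ is a union of $O(1)$ intervals $I$. The argument applies
equally to $U(-t)$, since Proposition \ref{kernel} is symmetric in time. For
$|t|\le1$, the operators $U(t)$ are uniformly bounded on $L^2$ and $L^\infty$,
and hence on $L^q$.
\end{proof}

\section{Analysis of Large Times Without Exact Periodicity}

This section is not needed for Theorems \ref{sphere} and \ref{main}.

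\begin{proof}[Proof of Theorem \ref{zoll}]
Only the bound for the integral in \eqref{holder} has to be revisited. Choose
$\Pi\ge1$ such that $e^{i\Pi(P-V)}$ is a unimodular scalar $c$. Take
$\chi_1\in C_c^\infty(0,\infty)$ with $\chi_1(\lambda)=1/\lambda$ on $\supp\chi$,
and put $V_R=R^{-1}(VP)\chi_1(P/R)$. Then $V_R=V$ on every eigenspace of $P$ on
which $\chi(P/R)\ne0$, so
\[
  U(t+n\Pi R)=c^n\,e^{in\Pi V_R}\,U(t),\qquad n\in\ZZ.
\]
The operator $VP$ has order zero and is therefore bounded on $L^q$. The operators
$\chi_1(P/R)$ are uniformly bounded there by Proposition \ref{kernel}(b) and
interpolation. Thus $\|V_R\|_{L^q\to L^q}\lesssim1/R$, and the exponential series
gives $\|U(t+n\Pi R)g\|_q\lesssim\|U(t)g\|_q$ for $|n|\le2R$. The times
$|t|\le\Pi R^2$ are now handled by \eqref{fold} and Proposition \ref{smoothing}.

For later times a crude bound suffices. By Proposition \ref{kernel}(a) and (b) at
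$t=0$, the operator $\chi(P/R)$ maps $L^2$ boundedly to $L^\infty$, and hence to
$L^q$. So $\|U(t)g\|_q\lesssim\|g\|_2\lesssim R^{d(1/2-1/q)}\|g\|_q$ for all $t$.
Put $\delta=q/2-1$, so that $\alpha q=(d-1)\delta$. Then
\[
  \int_{|t|>\Pi R^2}\jb t^{-\alpha q}\,\|U(t)g\|_q^q\,dt
  \lesssim R^{2-2(d-1)\delta+d\delta}\,\|g\|_q^q.
\]
The exponent is $2-(d-2)\delta$, which is negative because $\delta>2/(d-3)$.
\end{proof}

\section{Appendix}

Here we work on $M$, before rescaling. We quote the following description of the
half-wave group. On a bounded time interval, the kernel of $e^{itP}$ is a smooth
function of $(t,x,y)$ plus a finite sum of terms which, in suitable charts for
$x$ and for $y$, have the form
\begin{equation}\label{FIO}
  \int_{\RR^d}e^{i[S(t,x,\xi)-y\cdot\xi]}\,a(t,x,y,\xi)\,d\xi.
\end{equation}
The amplitude $a$ is a symbol of order zero, compactly supported in $(t,x,y)$ and
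vanishing near $\xi=0$. On a conic neighborhood of its support, $S$ is real,
smooth, and homogeneous of degree one in $\xi$, and
$\partial_tS=H(x,\nabla_xS)\sim|\xi|$. Indeed, $e^{itP}$ is a Fourier integral
operator associated with the Hamiltonian flow of $H$
\cite[Theorem 29.1.1]{Hormander}, and the chart for $y$ can be chosen so that the
canonical relation locally has a generating function $S$
\cite[Proposition 25.3.3]{Hormander}.

For $|t|\le2\varepsilon$, with $\varepsilon$ small, we use only the terms of Lax's
parametrix \cite[Chapter VIII, \S3]{Taylor}, localized by a partition of unity in
$y$. In these the two charts agree and $S(0,x,\xi)=x\cdot\xi$. Given a chart as
in Lemma \ref{parametrix}(iii), we choose the partition so that a single term,
written in that chart, is present near $(0,x_0,x_0)$. There
$a(0,x,y,\xi)=(2\pi)^{-d}$ for large $\xi$.

\begin{proof}[Proof of Lemma \ref{parametrix}]
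In every term, $h=(S-x\cdot\xi)/t$ is smooth, and in Lax's terms it equals $H$ at
$t=0$. Cutting $h$ off away from the support of $a$, we may assume that $h$ and
$S$ are defined for all $(t,x)$ and all $\xi\ne0$.

Let $\kappa(s)=(2\pi)^{-1}\int\chi(\lambda)e^{-is\lambda}\,d\lambda$, so that
\[
  \chi(P/R)e^{itP}=\int R\kappa(Rs)\,e^{i(t+s)P}\,ds.
\]
Insert a cutoff $\zeta(s)$ supported in $(-\varepsilon,\varepsilon)$ and equal to
one near $0$. This changes the operator by a function of $P$ of size
$O(R^{-N}\jb\lambda^{-N})$ for every $N$. The kernel of that function is
$O(R^{-N})$ by Sobolev embedding.

Now substitute the description of $e^{i(t+s)P}$ and the formula for $\kappa$. The
smooth remainder contributes $O(R^{-N})$, by integration by parts in $s$, because
$\lambda\sim1$ on $\supp\chi$. After the substitution $\xi\mapsto R\xi$, a term
\eqref{FIO} contributes
\[
  \frac{R^{d+1}}{2\pi}\iiint e^{iR[S(t+s,x,\xi)-s\lambda-y\cdot\xi]}\,
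  \chi(\lambda)\zeta(s)\,a(t+s,x,y,R\xi)\,ds\,d\lambda\,d\xi.
\]
Outside a fixed large annulus, $|\partial_tS-\lambda|\gtrsim\jb\xi$ on the support
of the integrand. Integrating by parts in $s$ again, we may insert a cutoff
$\beta\in C_c^\infty(\RR^d\setminus0)$ equal to one on that annulus, at a cost of
$O(R^{-N})$. What remains is $R^d\int e^{iR[S(t,x,\xi)-y\cdot\xi]}\,b\,d\xi$, with
\[
  b=\beta(\xi)\int\kappa(s)\zeta(s/R)\,
  e^{iR[S(t+s/R,x,\xi)-S(t,x,\xi)]}\,a(t+s/R,x,y,R\xi)\,ds.
\]
Every $\xi$-derivative of the last exponent is $O(|s|)$, and $\kappa$ is a Schwartz
function, so $|\partial_\xi^\gamma b|\lesssim1$. Passing to $X$ removes the factor
$R^d$ and replaces $(t,x,y)$ by $(t,x,y)/R$. This proves \eqref{term} and (i).
Part (ii) follows from the support of $\zeta$.

For (iii), evaluate $b$ at $(t,x,y)=(0,v/R,0)$. By dominated convergence it tends
boundedly to
\[
  (2\pi)^{-d}\beta(\xi)\int\kappa(s)e^{isH(x_0,\xi)}\,ds
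  =(2\pi)^{-d}\chi(H(x_0,\xi)),
\]
while the phase $R[S(0,x,\xi)-y\cdot\xi]$ equals $v\cdot\xi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} A. Bonami and J.-L. Clerc, \emph{Sommes de Ces\`aro et
multiplicateurs des d\'eveloppements en harmoniques sph\'eriques}, Trans. Amer.
Math. Soc. \textbf{183} (1973), 223--263.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Sur le spectre des op\'erateurs
elliptiques \`a bicaract\'eristiques toutes p\'eriodiques}, Comment. Math. Helv.
\textbf{54} (1979), 508--522.

\bibitem{Denson} J. Denson, \emph{Multipliers for spherical harmonic expansions},
arXiv:2410.23505 (2024).

\bibitem{GS} G. Garrig\'os and A. Seeger, \emph{Characterizations of Hankel
multipliers}, Math. Ann. \textbf{342} (2008), 31--68.

\bibitem{HNS} Y. Heo, F. Nazarov, and A. Seeger, \emph{Radial Fourier multipliers
in high dimensions}, Acta Math. \textbf{206} (2011), 55--92.

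\bibitem{Hormander} L. H\"ormander, \emph{The analysis of linear partial
differential operators IV}, Springer, 1985.

\bibitem{Kim} J. Kim, \emph{Endpoint bounds for quasiradial Fourier multipliers},
Ann. Mat. Pura Appl. \textbf{196} (2017), 773--789; arXiv:1511.00019.

\bibitem{KimSpectral} J. Kim, \emph{Endpoint bounds for a class of spectral
multipliers on compact manifolds}, Indiana Univ. Math. J. \textbf{67} (2018),
937--969.

\bibitem{LS} S. Lee and A. Seeger, \emph{Lebesgue space estimates for a class of
Fourier integral operators associated with wave propagation}, Math. Nachr.
\textbf{286} (2013), 743--755.

\bibitem{LSradial} S. Lee and A. Seeger, \emph{On radial Fourier multipliers and
almost everywhere convergence}, J. Lond. Math. Soc. \textbf{91} (2015), 105--126.

\bibitem{Mitjagin} B. S. Mitjagin, \emph{Divergenz von Spektralentwicklungen in
$L_p$-R\"aumen}, Linear Operators and Approximation II, Birkh\"auser, 1974,
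521--530.

\bibitem{Montgomery} H. L. Montgomery, \emph{Topics in multiplicative number
theory}, Lecture Notes in Math. 227, Springer, 1971.

\bibitem{SSS} A. Seeger, C. D. Sogge, and E. M. Stein, \emph{Regularity properties
of Fourier integral operators}, Ann. of Math. \textbf{134} (1991), 231--251.

\bibitem{Sogge} C. D. Sogge, \emph{Fourier integrals in classical analysis},
2nd ed., Cambridge University Press, 2017.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier analysis on
Euclidean spaces}, Princeton University Press, 1971.

\bibitem{Strichartz} R. S. Strichartz, \emph{Multipliers for spherical harmonic
expansions}, Trans. Amer. Math. Soc. \textbf{167} (1972), 115--124.

\bibitem{Taylor} M. E. Taylor, \emph{Pseudodifferential operators}, Princeton
University Press, 1981.

\end{thebibliography}

\end{document}
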